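# All Exponential Solutions to a Kolmogorov–Petrovskii–Piskunov Equation in Any Space Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solutions of the cubic Kolmogorov–Petrovskii–Piskunov equation that are quotients of finite sums of exponentials are completely determined, in every space dimension and with no bound on the number of exponentials. Three families occur: the known fronts and their coalescence, stationary pulses, and a two-dimensional traveling wave. The last exists exactly when the roots of the cubic are distinct and in arithmetic progression. It follows that every bounded real solution of this form depends on a single space direction. The proof examines the limits of a solution along the faces of the Newton polytope of its denominator.

## 1 Introduction

The Kolmogorov–Petrovskii–Piskunov equation [1]
$$u_t-\Delta u=f(u),\qquad x\in\mathbb R^n,$$
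has planar traveling fronts for wide classes of $f$. For bistable $f$ it also has V-shaped fronts [2], pyramidal fronts [3] or saddle solutions [4]. Few solutions are known in closed form.

For $n=1$, Kawahara and Tanaka [5] found a solution of the FitzHugh–Nagumo equation in which two fronts merge. Ma and Fuchssteiner [6] treated a general cubic. They obtained traveling waves from two Riccati ansätze, and two-front solutions from a Cole–Hopf ansatz with three exponentials. Solutions in elliptic functions have come from singularity analysis and conditional symmetries [7–9]; see the review [10]. These constructions do not say whether a larger ansatz would give more. The completeness theorems known to us, such as those of Eremenko [11] and of Ng and Wu [12], concern ordinary differential equations for traveling waves.

Here we study
$$u_t-\Delta u+\mu u+\nu u^2+\delta u^3=0,\qquad x\in\mathbb R^n,\quad \delta\ne0. \tag{1}$$
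Replacing $u$ by $\sqrt{2/\delta}\,u-\nu/(3\delta)$ turns (1) into
$$\Delta u-u_t=2P(u),\qquad P(u)=u^3+pu+q=(u-a_1)(u-a_2)(u-a_3), \tag{2}$$
with $2p=\mu-\nu^2/(3\delta)$. An *exponential solution* is a quotient of two finite linear combinations of functions $e^{\mathbf k\cdot x+\omega t}$, with $\mathbf k\in\mathbb C^n$ and $\omega\in\mathbb C$. This class contains every rational ansatz in tanh or tan of finitely many linear phases, and every multi-soliton ansatz of Hirota type.

Our aim is to find all exponential solutions. Let $\xi=\mathbf e_1\cdot x$ and $\zeta=\mathbf e_2\cdot x$, where $\mathbf e_1,\mathbf e_2$ are orthonormal for the complex bilinear dot product. We prove that the nonconstant ones are
$$u=\frac{\sum_{j=1}^3a_jA_je^{a_j\xi+3a_j^2t}}{\sum_{j=1}^3A_je^{a_j\xi+3a_j^2t}}, \tag{I}$$
$$u=a+\frac{\kappa^2}{Ae^{\kappa\xi}+Be^{-\kappa\xi}-2a},\qquad P(a)=0,\quad \kappa^2=2P'(a)\ne0,\quad 4AB=4a^2-\kappa^2, \tag{II}$$
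$$u=\frac1{Ae^{\kappa\xi}+Be^{-\kappa\xi}+Ce^{i\kappa\zeta+2\kappa^2t}},\qquad q=0,\quad \kappa^2=2p\ne0,\quad 4\kappa^2AB=-1. \tag{III}$$
The coefficients are constants for real solutions of (1) and for $n\le2$. Otherwise they may depend on isotropic variables, as specified in the theorem at the end of Section 6.

Family (I) contains all the solutions of the cubic equation given in [6], and (II) is classical. We have not found (III) in the literature. The main contribution is that the list is complete.

Section 2 introduces limits of solutions, and Section 3 determines the traveling waves. Section 4 deals with poles that approach characteristic hypersurfaces. Section 5 classifies solutions with two phases, and Section 6 shows that further phases give nothing new. Real solutions and special equations are discussed in Section 7.

## 2 Poles and limits of solutions

The frequencies $(\mathbf k,\omega)$ of an exponential solution generate a free abelian group $M$ of finite rank $N$. Write $X^m$ for the exponential with frequency $m\in M$. Distinct exponentials are linearly independent. Thus $u=G/F$ with coprime Laurent polynomials $F,G\in\mathbb C[M]$, and (2) becomes an identity of rational functions,
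$$Lu=2P(u),\qquad LX^m=(Q(m)-\omega(m))X^m, \tag{3}$$
where $Q(m)=\mathbf k(m)\cdot\mathbf k(m)$.

We regard the elements of $M\otimes\mathbb C$ as linear functions on $\mathbb C^N$, with $X^m=e^m$. Then $L$ is a second-order operator with constant coefficients. In the proof, $Q$ may be any complex quadratic form and $\omega$ any linear form. We write $Q(m,m')$ for the associated bilinear form and set
$$M_0=\{m\in M:\ Q(m,\cdot)=0,\ \omega(m)=0\}.$$

Rescaling will produce equations $Lu=2P(u)$ in which $L$ and the monic cubic $P$ have holomorphic coefficients. If $L$ has principal part $\sum g^{jl}\partial_j\partial_l$, put $\langle\varphi,\psi\rangle=\sum g^{jl}\varphi_j\psi_l$. An irreducible hypersurface $\varphi=0$ is *characteristic* if $\langle\varphi,\varphi\rangle$ vanishes on it.

Suppose that $u$ has a pole of order $j$ on $\varphi=0$. The two sides of the equation have poles of order at most $j+2$ and exactly $3j$. Hence $j=1$ and
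$$u=r/\varphi+\cdots,\qquad r^2=\langle\varphi,\varphi\rangle\not\equiv0\quad\text{on }\varphi=0. \tag{4}$$
So poles are simple and noncharacteristic, and $G^2=\langle F,F\rangle$ on $F=0$.

A *family* is a solution $G/F$ for which $F$, $G$ and the equation depend holomorphically on a small parameter $\epsilon$, with $F,G$ coprime apart from powers of $\epsilon$. The hypersurface $\epsilon=0$ is characteristic, so it is not a pole. After cancelling the largest power of $\epsilon$ dividing $F$, we obtain a solution $G^0/F^0$ of the limit equation. We need to know which factors of $F^0$ can cancel in this quotient.

We use the Puiseux theorem with parameters. If the discriminant of a Weierstrass polynomial is a power of $\epsilon$ times a unit, then, after $\epsilon$ is replaced by a power of itself, the roots are holomorphic and each difference of roots is a power of $\epsilon$ times a unit. This applies at a generic point of any component $x=0$ of $F^0=0$. We call the roots $x=s_j(y,\epsilon)$ its *sheets*.

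Let the component be noncharacteristic. If it has one sheet, (4) shows that the residue has a nonzero limit, so the component is a pole of $G^0/F^0$. If it has several, choose $s_1,s_2$ whose difference has the largest order $l$ in $\epsilon$, and substitute
$$x=s_1+\epsilon^l\eta,\qquad u=\epsilon^{-l}\phi.$$
The new limit is rational in $\eta$ and solves $c(y)\phi_{\eta\eta}=2\phi^3$ with $c\ne0$. By the choice of $l$, the sheets $s_1,s_2$ give distinct simple roots of the new $F^0$. Both are poles, by the case of one sheet. But a rational solution must vanish at infinity, so $c\phi_\eta^2=\phi^4$, and it has at most one pole. This contradiction proves:

**Lemma 1.** *In a family, every noncharacteristic component of $F^0=0$ has multiplicity one and is a pole of $G^0/F^0$. Characteristic components are not poles.*

Let $\Pi$ be the Newton polytope of $F$. For an integral linear form $\lambda$ on $M$, the substitution $X^m\mapsto\epsilon^{\lambda(m)}X^m$ preserves (3) and gives a family. Since all these families have limits, $G$ is supported in $\Pi$. After dividing $F,G$ by a monomial and shrinking $M$, we assume $\dim\Pi=N$.

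Each face $\sigma$ of $\Pi$ gives a solution $u_\sigma=G_\sigma/F_\sigma$, formed from the terms with exponents in $\sigma$. At a vertex $v$ this solution is a root $a(v)$ of $P$, which we call the *label* of $v$.

We also note a Liouville principle. A rational function with no poles in the torus and a finite limit for every $\lambda$ is constant. The finiteness condition holds for all polynomials in $u$, the logarithmic derivatives of Laurent polynomials, and their derivatives. In particular, $u$ is constant if $Q=0$.

## 3 Traveling wave solutions

Suppose that $Q=k^2$ has rank one. Then $L=\partial_x^2-\partial_t$, where $\partial_xX^m=k(m)X^m$ and $\partial_tX^m=\omega(m)X^m$. Along a generic orbit of these two vector fields, expand at a pole $x=s(t)$:
$$u=\pm z^{-1}+b+b_1z+b_2z^2+\cdots,\qquad z=x-s(t).$$
For the upper sign, the coefficients of $z^{-2},\dots,z$ in the equation give
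$$s'=-6b,\quad b_1=-b^2-p/3,\quad 4b_2=-b'+16b^3+4pb-2q,\quad b_1'+24bb_2=0.$$
The lower sign follows by $x\mapsto-x$. We obtain the familiar relations of the Painlevé test [7, 10]:
$$s'=\mp6b,\qquad b_1=\mp(b^2+p/3),\qquad b\,\bigl(2b'+3P(-2b)\bigr)=0. \tag{5}$$

Factor $F=F_+F_-$ according to the sign of the residue. The Liouville principle and the first relation in (5) give
$$u=c+\partial_x\log(F_+/F_-),\qquad 3(u^2+\partial_x^2\log F)-\partial_t\log F=c', \tag{6}$$
with constants $c,c'$. In particular, $3a(v)^2-\omega(v)=c'$ at every vertex.

First suppose that $F_-$ is a monomial, so that we may take $F=F_+$. By (5), $u_{xx}+3uu_x+P(u)$ has no poles. It is therefore constant, and its limit at a vertex is zero. Together with (6), this says
$$P(\partial_x+c)F=0,\qquad F_t=3(\partial_x+c)^2F-c'F. \tag{7}$$
Each exponent of $F$ thus has $k(m)+c=a_j$ and $\omega(m)=3a_j^2-c'$ for some $j$. Hence $u$ has the form (I), with coefficients in $\mathbb C[M_0]$. If $F_+$ is a monomial, the same holds with $k$ replaced by $-k$. Conversely, (7) gives $u_{xx}+3uu_x+P(u)=0$ and $u_t=3u_{xx}+6uu_x$, so (I) solves (2).

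Next let $M=\mathbb Z$, and write $k,\omega$ for the values at $1$. Suppose that $F_\pm$ are polynomials of positive degrees $d_\pm$ with nonzero constant terms. By (6), the labels $a,a'$ at the two ends satisfy
$$a'-a=(d_+-d_-)k,\qquad 3(a'^2-a^2)=(d_++d_-)\omega. \tag{8}$$
All poles have $s'=-\omega/k$. If $\omega\ne0$, then (5) shows that both numbers $\pm\omega/(3k)$ are roots of $P$, so the third root is $0$. Since $a'^2\ne a^2$, we get $a+a'=\pm\omega/(3k)$. Then (8) gives $d_++d_-=|d_+-d_-|$, which is impossible.

Thus $\omega=0$. Integrating $u_{xx}=2P(u)$ and evaluating the constant at a vertex, we find that $y=1/(u-a)$ satisfies
$$y_x^2=\kappa^2y^2+4ay+1,\qquad y_{xx}=\kappa^2y+2a,\qquad \kappa^2=2P'(a).$$
Here $\kappa\ne0$, because $y$ is periodic and nonconstant. The solutions of these equations give (II), and $AB\ne0$ because both signs of the residue occur.

**Lemma 2.** *For $N=1$, a nonconstant solution is either a front, given by (I) with two terms, or a pulse, given by (II) with $AB\ne0$. Only a pulse has residues of both signs.*

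By Lemmas 1 and 2, an edge of any $\Pi$, with edge vector $e$ and end labels $a,a'$, is of one of three kinds:

- a *front edge*, with $a\ne a'$, $Q(e)=(a'-a)^2$ and $\omega(e)=3(a'^2-a^2)$;
- a *pulse edge*, with $a=a'$, $Q(e)\ne0$ and $\omega(e)=0$;
- a *null edge*, with $a=a'$ and $Q(e)=0$, on which the limit of $u$ is constant.

## 4 Poles near characteristics

Several rescalings below lead to the equation
$$\phi_{zw}=2\phi^3. \tag{9}$$

### Weighted limits

Let $j,l$ be coprime nonzero integers. Suppose that the substitution
$$z\mapsto\epsilon^{2l}z,\qquad w\mapsto\epsilon^{2j}w,\qquad u=\epsilon^{-j-l}\phi \tag{10}$$
gives a family with limit equation (9), and that $F^0,G^0$ are polynomials in $z,w$. If $F^0$ is not a monomial, it vanishes on curves $z^jw^{-l}=\text{const}$. By Lemma 1, these are simple zeros of $F^0$ and poles of the limit $\phi$.

Put $e^\theta=z^jw^{-l}$. By homogeneity, $\phi=z^\alpha w^\beta R(e^\theta)$ with $R$ rational and $(2\alpha+1)l+(2\beta+1)j=0$. So $(2\alpha+1,2\beta+1)$ is an odd multiple of $(j,-l)$, and $\psi=(zw)^{1/2}\phi$ is an odd rational function of $e^{\theta/2}$. It solves
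$$-jl\,\psi''+\tfrac12(l-j)\psi'=2\psi^3-\tfrac14\psi.$$
Being odd, $\psi$ has residues of both signs and label $0$. Lemma 2 gives $j=l$ and $\psi=1/(Ae^{\theta/2}+Be^{-\theta/2})$. We conclude:

**Lemma 3.** *For such a family, $F^0$ is a monomial, or a monomial times $Az+Bw$ with $AB\ne0$.*

### Common zeros of numerator and denominator

Let $S$ be a component of $F=G=0$ for a solution of (3). It has codimension two. Suppose that $Q$ is nondegenerate on the conormal plane at a generic point of $S$.

That plane has two null directions. By the Cauchy–Kovalevskaya theorem, they are the differentials along $S$ of local solutions $z,w$ of $\langle z,z\rangle=\langle w,w\rangle=0$ that vanish on $S$. Complete $z,w$ to coordinates $(z,w,y)$. Apart from $2\langle z,w\rangle\partial_z\partial_w$, each term of $L$ contains at most one derivative in $z$ or $w$. Hence, for all positive $j,l$, (10) gives (9) up to a nonzero factor depending on the parameter $y$.

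Neither $z$ nor $w$ divides $F$, by (4). So the Newton polygon of the power series $F$ in $z,w$ meets both axes. By Lemma 3 its only compact edge joins $(1,0)$ and $(0,1)$. Thus $F=Az+Bw+\cdots$ with $AB\ne0$, and $G^2=\langle F,F\rangle\ne0$ at our point. This contradicts $G=0$ on $S$.

**Lemma 4.** *The form $Q$ is degenerate on the conormal planes of every component of $F=G=0$.*

### Solutions of (9) that are rational in one variable

Let $\phi\ne0$ solve (9) and be rational in $w$, with coefficients locally meromorphic in $z$. Comparison of degrees shows that $\phi=\sum_{j\ge1}c_j(z)w^{-j}$ at infinity. Equation (9) expresses $c_j'$ as a polynomial in $c_1,\dots,c_{j-1}$, so every $c_j$ is a polynomial in $z$. The coefficients of the monic reduced denominator of $\phi$ are the unique solution of a linear system whose entries are the $c_j$. Therefore $\phi$ is rational in both variables.

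Let $F(z,w)$ be its reduced denominator. By (4), no factor of $F$ depends on one variable alone. Suppose that the leading coefficient of $F$ in $z$ has a zero, and translate that zero to $w=0$. Since $F(z,0)\not\equiv0$, the Newton polygon then has an edge of positive slope, contrary to Lemma 3. So this coefficient is constant, and so is the leading coefficient in $w$.

The upper boundary of the polygon therefore runs from one axis to the other along edges of negative slope. By Lemma 3, $F$ is linear. The numerator is constant, since $\phi$ vanishes at infinity in each variable. Thus
$$\phi=\frac c{w+c^2z+c'}. \tag{11}$$

### Sheets with a characteristic limit

Return to (3) and the family attached to a face $\sigma$. Suppose that $F_\sigma$ has a factor $X^e-c$ with $Q(e)=0$. Take affine coordinates $(w,y)$ with $w=\log(X^e/c)$. Then
$$L=(D+\beta)\partial_w+L_y,\qquad D=2\langle w,\cdot\rangle,\qquad \beta=-\omega(e),$$
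where $D$ and $L_y$ involve only $y$.

Let $w=s(y,\epsilon)$ be a sheet tending to $w=0$. Its residue satisfies $r^2=-Ds+\langle s,s\rangle$. So, at generic $y$, $r=\epsilon^h(\rho(y)+O(\epsilon))$ with $h>0$ and $\rho\ne0$. Substitute
$$w=s+\epsilon^{2h}\eta,\qquad u=\epsilon^{-h}\phi.$$
In the new coordinates,
$$\epsilon^{2h}L=\epsilon^{-2h}r^2\partial_\eta^2+\bigl(D+\beta-2\langle s,\cdot\rangle_y-L_ys\bigr)\partial_\eta+\epsilon^{2h}L_y,$$
where $\langle\cdot,\cdot\rangle_y$ belongs to $L_y$. The limit $\phi$ is rational in $\eta$. By Lemma 1 it has a pole with residue $\rho$ at $\eta=0$, and it solves
$$\rho^2\phi_{\eta\eta}+(D+\beta)\phi_\eta=2\phi^3. \tag{12}$$

If $D=0$, then $\phi$ has order $\eta^{-j}$ at infinity for some $j\ge1$. Nothing in (12) can balance $\beta\phi_\eta$ there, so $\beta=0$.

If $D\ne0$, choose a coordinate $z$ with $D=\partial_z$ and freeze the remaining coordinates $y$. The change
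$$\tilde w=\eta-\int\rho^2\,dz,\qquad \tilde z=\int e^{-2\beta z}dz,\qquad \phi=e^{-\beta z}\tilde\phi$$
turns (12) into (9). By (11), $\phi$ has exactly one pole, and $\rho e^{\beta z}$ is independent of $z$. A second sheet at distance $O(\epsilon^{2h})$, with residue of exact order $\epsilon^h$, would have a noncharacteristic limit for (12). By Lemma 1 it would give a second pole. We have proved:

**Lemma 5.** *For every such sheet, $D\rho=\omega(e)\rho$. In particular, $\omega(e)=0$ if $Q(e,\cdot)=0$. If $D\ne0$, no other sheet at distance $O(\epsilon^{2h})$ has a residue of exact order $\epsilon^h$.*

## 5 Nonlinear interactions with two phases

In this section $\Pi$ is a two-dimensional polygon and, until the last step, $M_0=0$.

### The form $Q$ has rank one

A null edge would have $k(e)=0$, and hence $\omega(e)=0$ by Lemma 5. So there is none. By Lemma 1, the initial forms of $F_+$ and $F_-$ along any edge have no common zero in the torus. We show that $F_+$ and $F_-$ have no common zero either.

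If $\omega$ is proportional to $k$, then $L$ involves only $\partial_x$. We use a transverse coordinate as the parameter $\epsilon$, and Lemma 1 excludes a common zero.

Otherwise $(x,t)$ are coordinates, and we place a supposed common zero at the origin. By (4), $F(x,0)\not\equiv0$, so the poles through the origin are Puiseux series $x=s(t)$. If $b$ in (5) is bounded, then $s=O(t)$. If it is unbounded, then $b'\sim12b^3$, which gives $b^2\sim-1/(24t)$ and $s^2\sim-6t$.

Rescale by $x\mapsto\epsilon x$, $t\mapsto\epsilon^2t$, $u=\epsilon^{-1}\phi$. The limit denominator is $x^j(x^2+6t)^l$, and $j,l\le1$ by Lemma 1. Both $F_+$ and $F_-$ contribute a factor, so by (6) the limit is
$$\pm\left(\frac{2x}{x^2+6t}-\frac1x\right).$$
On $s^2=-6t$ this function has $b=\mp1/(2s)$, while $s'=-3/s$. This contradicts (5).

We now apply Bernstein's theorem [13]. If two Laurent polynomials in two variables have no common zero of their initial forms in $(\mathbb C^*)^2$, in any nonzero direction, then their number of common zeros in $(\mathbb C^*)^2$ equals the mixed area of their Newton polygons. Here that mixed area is zero. The two polygons are not parallel segments, since their sum is $\Pi$. So one is a point, and $u$ has the form (I) with three terms and three distinct roots. We call its polygon a *front triangle*.

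### The form $Q$ has rank two

By Lemma 4, $G$ has no zeros on the curve $F=0$ in the torus. Its orders at the punctures of this curve therefore sum to zero. We compute them edge by edge.

For an edge $E$, let $\lambda_E$ be its primitive inner normal and $\ell_E$ its lattice length. If $E$ is not null, Lemma 1 gives $\ell_E$ punctures, and $G$ has order $\min_\Pi\lambda_E$ at each.

Let $E$ be null, with primitive direction $e$. Choose $m$ with $\lambda_E(m)=1$ and put $Z=X^m$. After division by a monomial,
$$F=\sum_{j\ge0}F_j(X^e)Z^j,\qquad F_0=F_E.$$
A sheet at a root $c$ of $F_0$ is a nonzero Puiseux series $s=\gamma Z^{2h}+\cdots$ with $h>0$. Since $Q(e,m)\ne0$, the relation $r^2=-Ds+\langle s,s\rangle$ shows that $r$ has exact order $Z^h$. Lemma 5 gives
$$2h\,Q(e,m)=\omega(e). \tag{13}$$

So $h=h_E$ is the same for all sheets at $E$. The last part of Lemma 5 then shows that the roots of $F_0$ are simple. There are again $\ell_E$ punctures, and $G=rF_w$ has order $\min_\Pi\lambda_E+h_E$ at each. An opposite parallel edge would have a negative $h$ by (13). Thus there are at most two null edges.

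Since $\sum_E\ell_E\min_\Pi\lambda_E=-2\operatorname{Area}\Pi$, we obtain
$$2\operatorname{Area}\Pi=\sum_{E\text{ null}}\ell_Eh_E. \tag{14}$$
On the other hand, $\sum_jF_j(c)Z^j$ has order exactly $2h_E$. So the height of $\Pi$ over $E$ is at least $2h_E$, and $\operatorname{Area}\Pi\ge\ell_Eh_E$. By (14) there are exactly two null edges, and equality holds for both. Hence $\Pi$ is a triangle of height $2h_E$ over each null edge.

Place its vertices at $0,2m_1,2m_2$, with $Q(m_1)=Q(m_2)=0$. Equation (13) becomes
$$\omega(m_1)=\omega(m_2)=2Q(m_1,m_2)=:-\kappa^2\ne0.$$

For $0<j<2h_E$, the row $F_j$ vanishes at all $\ell_E$ roots of $F_0$ and has length less than $\ell_E$. It is therefore zero. Using both null edges, we see that $F$ is supported on the three vertices.

Let $a=a(0)$. The row $j=0$ of $G-aF$ vanishes because $u_E=a$. At $X^e=c$, the polynomial $G-aF$ has order $h_E$ in $Z$, so its rows with $0<j<h_E$ vanish by the same argument. Only the exponent $m_1+m_2$ remains.

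Put $f=m_1-m_2$ and $g=-m_1-m_2$. We have shown that $u=a+1/\Phi$, where $\Phi=AX^f+BX^{-f}+CX^g$ and
$$Q(f)=\kappa^2,\quad Q(g)=-\kappa^2,\quad Q(f,g)=0,\quad \omega(f)=0,\quad \omega(g)=2\kappa^2. \tag{15}$$
From (15),
$$L\Phi=\kappa^2(\Phi-4CX^g),\qquad \langle\Phi,\Phi\rangle=\kappa^2\Phi(\Phi-2CX^g)-4\kappa^2AB,$$
and hence
$$L\Phi^{-1}=\kappa^2\Phi^{-1}-8\kappa^2AB\,\Phi^{-3}.$$
This equals $2P(a+\Phi^{-1})$ exactly when $a=q=0$, $\kappa^2=2p$ and $4\kappa^2AB=-1$. So $u$ has the form (III), and (III) is a solution.

### Parameters

Finally, allow $M_0\ne0$. Write $M=M_0\oplus M_1$. The operator $L$ treats $\mathbb C(M_0)$ as constants, so we may give its generators generic numerical values. If $M_1$ has rank at most two, the preceding results apply to these specializations. The resulting supports and coefficient relations hold generically, and hence identically.

**Lemma 6.** *If $M/M_0$ has rank at most two, every nonconstant solution has the form (I), (II) or (III), with coefficients in $\mathbb C(M_0)$.*

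## 6 Any number of phases

It remains to prove that $M/M_0$ always has rank at most two. By the *rank of a face* we mean the rank of $Q$ on its complexified direction space.

Let $\sigma$ be a 2-face of positive rank. Its characteristic curves are straight lines in logarithmic coordinates. By Lemma 1, $F_\sigma=F'F''$, where $F'$ is the reduced denominator of $u_\sigma$ and $F''$ is a product of binomials $X^e-c$ with $Q(e)=0$. The factor $F''$ is invisible in $u_\sigma$, so it needs a separate argument.

### Lines cannot cross on a face of rank two

Suppose that $\sigma$ has rank two and that $F_\sigma$ is a product of binomials. Then two of the lines in $F_\sigma=0$ cross. Choose affine coordinates $(x_1,x_2,y)$ such that $F^0=F_\sigma$ depends only on $x=(x_1,x_2)$, the coordinates $y$ are $Q$-orthogonal to $x$, the crossing is at $x=0$, and $x_1=0$ is not one of the lines.

Near $x=0$, $\epsilon=0$, let $x_2=s_j(x_1,y,\epsilon)$ be the roots of the Weierstrass polynomial of $F$, and let $r_j$ be the residues in $x_2$. The functions
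$$R_1=\prod_jG|_{x_2=s_j},\qquad R_2=\prod_jF_{x_2}|_{x_2=s_j}$$
are holomorphic in $(x_1,y,\epsilon)$, and $R_1/R_2=\prod r_j$. Let $R_1^0,R_2^0$ be their first nonzero coefficients in $\epsilon$.

Suppose that $R_1^0$ vanishes identically on $x_1=0$. Then the closure of $\{F=G=0,\ \epsilon\ne0\}$ contains $\{x=0,\ \epsilon=0\}$. At a generic point of the latter set, this closure is finite over the $(y,\epsilon)$-space and unramified off $\epsilon=0$. It therefore contains a holomorphic graph $x=x(y,\epsilon^{1/l})$ with $x(y,0)=0$. For small $\epsilon\ne0$, the conormal plane of this graph is close to the span of $dx_1,dx_2$, on which $Q$ is nondegenerate. This contradicts Lemma 4. Hence $R_1^0(0,y)\not\equiv0$.

If a sheet tends to a noncharacteristic line, its residue tends to a nonzero constant. If it tends to a characteristic line, the field $D$ of Lemma 5 is a nonzero constant multiple of $\partial_{x_1}$ along that line. In both cases the leading coefficient of $r_j$ has a constant logarithmic derivative in $x_1$. The same then holds for $R_1^0/R_2^0$, which consequently has neither a zero nor a pole along $x_1=0$.

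It follows that $R_2^0(0,y)\not\equiv0$. Near $x_1=0$ and a generic $y$, the discriminant is thus a power of $\epsilon$ times a unit. By the Puiseux theorem, the limit of each difference $s_j-s_l$ is identically zero or nowhere zero. For two crossing lines it is a nonzero multiple of $x_1$. This is a contradiction.

### The possible 2-faces

On a face of rank two, the polygon of $F'$ must now be two-dimensional, since otherwise $F_\sigma$ would be a product of binomials. Sections 3 and 5 leave three types of 2-face of positive rank.

**(a) Rank two.** The solution $u_\sigma$ has the form (III), so $q=0$, $p\ne0$ and all labels are $0$. The face is the triangle with vertices $f,-f,g$, plus possibly segments parallel to its null sides. Define the *height* $H=-\operatorname{Re}(\omega/p)$, and call the part of a face where $H$ is largest its *top*. By (15), the top of $\sigma$ is a pulse edge, a translate of $[-f,f]$. All other edges are null and not horizontal.

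**(b) Rank one, parallel to a lattice vector $e\ne0$ with $Q(e)=\omega(e)=0$.** Such a face has a null edge. Otherwise $F_\sigma=F'$, and by Lemma 6 this has the form
$$A_1X^{m_1}+A_2X^{m_2}\qquad\text{or}\qquad A_1^2X^f-2aA_1A_2+cA_2^2X^{-f},$$
with $A_1,A_2$ Laurent polynomials in the direction $e$. The absence of null edges would make $A_1,A_2$ monomials and $\sigma$ a segment.

**(c) Rank one, not of type (b).** Either the face is a front triangle, or it is the sum of a null segment with $\omega\ne0$ and the polygon of $F'$. In the second case that polygon is a front edge, a pulse edge or a front triangle.

We use two elementary facts about polytopes.

First, a face of rank $j$ contains a $j$-dimensional face of rank $j$. Indeed, if the radical is nonzero, some facet is not parallel to it, and that facet has the same rank.

Second, the tangent cone of a polytope along an edge is generated by the 2-faces through that edge. So a horizontal edge is the whole top if all these faces descend from it. It is contained in the top if each of them descends or is horizontal.

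### The rank of $Q$ is at most two

Otherwise take a minimal face $\Theta$ of rank at least three. By the first fact, $Q$ is nondegenerate on $\Theta$. Passing to a facet lowers the rank by at most two, so $\dim\Theta$ is $3$ or $4$.

Let $\dim\Theta=4$. Every facet has rank two, so it is the orthogonal complement of a null vector. A 2-face is the orthogonal complement of two independent null vectors, and therefore has rank two or zero. All 2-faces through a pulse edge are thus of type (a), and any pulse edge is the whole top of $\Theta$. But every facet contains a face of type (a), and hence a pulse edge. All facets would then share one edge, which is impossible.

Let $\dim\Theta=3$. Every 2-face has positive rank. The only plane of rank one containing a null vector $e$ is $e^\perp$. So each null edge lies on a face of type (a), has label $0$, and is not horizontal. This excludes type (b).

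A face of type (c) with a null segment has two null edges, whose labels come from two different vertices of the polygon of $F'$. Both labels are $0$, so that polygon is a pulse edge and the face is a parallelogram. Front triangles have only front edges, and the other faces have none. Since the boundary of $\Theta$ is connected, either all its 2-faces are front triangles or none is.

If none is, the top of every 2-face is an edge. The top of $\Theta$ must then be an edge $E$, and every 2-face through an endpoint of $E$ must contain $E$. But at least three 2-faces pass through that endpoint, and only two contain $E$.

If all are front triangles, then $\omega(v)-3a(v)^2$ is constant on the vertices. The three roots are distinct, so their squares are not all equal. We can therefore choose a real linear form $\chi$ on $\mathbb C$ for which $\chi(a_j^2)$ is largest at exactly one index, say $j=1$. The face where $\chi\circ\omega$ is largest contains precisely the vertices labelled $a_1$. No two of these are adjacent, so there is only one. Yet every triangle contains it, which is again impossible.

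### The rank of $M/M_0$ is at most two

Now $Q$ has rank one or two, and we may assume $N\ge3$. The null direction of a 2-face of rank one lies in the radical of $Q$ on all of $M\otimes\mathbb C$. For rank two, this holds because, in a nondegenerate plane, the orthogonal complement of a non-null vector contains no nonzero null vector. By Lemma 5, faces of type (c) are therefore front triangles. The vector $e$ in type (b) belongs to $M_0$.

Suppose that $Q=k^2$. Choose a non-null edge $E$. The 2-faces through $E$ span $M\otimes\mathbb Q$, and those of type (b) add nothing to the direction of $E$ modulo $M_0$. If a front triangle contains $E$, number the labels of $E$ as $a_1,a_2$, and choose the sign of $k$ so that its increment along $E$ is $a_2-a_1$. In every such triangle, the vector from the vertex labelled $a_1$ to the third vertex has
$$(k,\omega)=\bigl(a_3-a_1,\ 3(a_3^2-a_1^2)\bigr).$$
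These vectors agree modulo $M_0$, so $M/M_0$ has rank at most two.

Suppose that $Q$ has rank two. Choose a face $\sigma$ of type (a), with pulse edge $E$ and vectors $f,g$. The 3-faces containing $\sigma$ span $M\otimes\mathbb Q$. Each such face $\Theta$ is spanned by $\sigma$ and its other 2-face $\sigma'$ through $E$. It suffices to show that $\sigma'$ adds nothing modulo $M_0$.

This is clear if $\sigma'$ is of type (b). Otherwise it is of type (a), with vectors $f,g'$. By (15), $g'\equiv\pm g$ modulo the radical, and $\omega(g')=\omega(g)$. The plus sign gives $g'-g\in M_0$, as required.

With the minus sign, $d=g+g'$ is a radical vector, and it is nonzero because $\omega(d)=4\kappa^2$. Both $\sigma$ and $\sigma'$ descend from $E$, so $E$ is the whole top of $\Theta$. Any 2-face of $\Theta$ not parallel to $d$ has rank two, and so has a pulse edge $E'$. The faces through $E'$ are of type (a), which descend, or of type (b), which are horizontal. Hence $E'$ lies in the top, and $E'=E$.

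Thus all 2-faces of $\Theta$ except $\sigma,\sigma'$ are parallel to $d$. The inner normal of $\sigma$ vanishes on $g$ and is positive on $g'$, so it is positive on $d$. The same holds for $\sigma'$. Then $\Theta$ contains a ray in the direction $d$, contrary to its boundedness.

So Lemma 6 applies in every case.

### Return to the original variables

Let $V\subset\mathbb C^n$ be the span of the wave vectors of $M$, and let $W$ be the radical of the dot product on $V$. The exponentials with frequencies in $M_0$ have the form $e^{\mathbf n\cdot x}$ with $\mathbf n\in W$.

In rank one, choose $\mathbf e_1$ so that $\mathbf k(m)\in k(m)\mathbf e_1+W$ for all $m$. In rank two, take $\mathbf e_1=\mathbf k(f)/\kappa$ and $\mathbf e_2=\mathbf k(g)/(i\kappa)$. Conversely, on functions of $\xi,\zeta,t$ and the variables $\mathbf n\cdot x$, the Laplacian acts as $\partial_\xi^2+\partial_\zeta^2$, so those variables are only parameters. We have proved the main result.

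**Theorem.** *Let $n\ge1$ and $p,q\in\mathbb C$. The nonconstant exponential solutions of (2) are exactly the nonconstant functions (I), (II) and (III), with the stated constraints, whose coefficients $A_j,A,B,C$ are rational functions of finitely many exponentials $e^{\mathbf n\cdot x}$, $\mathbf n\in W$. Here $W\subset\mathbb C^n$ is a subspace orthogonal to itself and to $\mathbf e_1$, and in (III) also to $\mathbf e_2$.*

## 7 Discussions

Let $\mu,\nu,\delta$ be real, and consider a real exponential solution of (1). A constant field $\mathbf c\cdot\nabla$ annihilates $G/F$ only if $\mathbf c\cdot\nabla F$ is a constant multiple of $F$. So the annihilating fields are exactly those orthogonal to $V$. Hence $V$ is stable under complex conjugation, which forces $W=0$. In (I) and (II) the vector $\mathbf e_1$ is then real.

In (III) with $C\ne0$, conjugation permutes the three exponentials and fixes the one that depends on $t$. Thus $i\kappa\mathbf e_2$ is real and $\kappa^2=-\gamma^2<0$. The other two exponentials are exchanged, and $B=(\operatorname{sgn}\delta)\bar A$. Since $4AB=\gamma^{-2}$, we need $\delta>0$. This gives the real form of the theorem.

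**Corollary.** *A real exponential solution of (1) depends only on $t$ and one real space direction, unless $\delta>0$ and $\mu u+\nu u^2+\delta u^3$ has three distinct real roots in arithmetic progression. In that case the only further solutions, for $n\ge2$ and up to Euclidean motions, are*
$$u=-\frac\nu{3\delta}+\frac{\gamma\sqrt{2/\delta}}{\cos\gamma x_1+Ce^{\gamma x_2-2\gamma^2t}},\qquad \gamma^2=\frac{\nu^2}{3\delta}-\mu,\quad C\in\mathbb R\setminus\{0\}.$$
*These have real poles. Hence every bounded real exponential solution is one-dimensional in space.*

Two special equations illustrate the result.

(i) The Newell–Whitehead equation $u_t-\Delta u=u-u^3$ has the solution
$$u=\frac{\sqrt2}{\cos x_1+Ce^{x_2-2t}},$$
which travels at the linear spreading speed $2$. It also has an elementary explanation. Put $u=rv$, and regard $r=e^{2t-x_2}$ and $\theta=x_1$ as polar coordinates. The equation becomes $\Delta v=v^3$ in the plane, and our solution is $v=\sqrt2/(r\cos\theta+C)$.

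(ii) The FitzHugh–Nagumo equation $u_t-\Delta u=u(u-a)(1-u)$, with $n\ge2$, has a real nonplanar exponential solution exactly for $a\in\{-1,\tfrac12,2\}$. The V-shaped, pyramidal and saddle solutions of [2–4] are bounded and nonplanar. They are therefore not exponential solutions for any parameter value, angle or speed.

The proof used only that $L$ has constant coefficients and order two. It thus also classifies the exponential solutions of cubic Klein–Gordon and damped wave equations, with the dot product replaced by the symbol of the operator. The use of isotropic variables as parameters is known from multi-dimensional solutions of the $\varphi^4$ equation [14].

Finally, the theorem does not cover the Fisher case $\delta=0$, where the poles are generally double. Nor does it cover solutions that contain polynomial factors or elliptic functions, such as those in [8, 9].
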